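\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\ord}{ord}

\title{Denominators of logarithmic solutions of $G$-operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

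\begin{document}

\begin{abstract}
Let $L$ be an irreducible $G$-operator over $\Q$ with maximal unipotent monodromy at $0$, and let $f_0,\dots,f_{r-1}$ be the power series that appear in its Frobenius basis. For all primes $p$ outside a set of density zero, we prove that the common denominator of the coefficients of index at most $n$ of $f_k$ is exactly divisible by $p^k$ when $Mp\leq n<p^2$, where $M$ depends only on $L$. No geometric origin or Frobenius structure is assumed. As a consequence, if the series $f_0$ and $f_1$ of an operator with maximal unipotent monodromy are both globally bounded, then $f_0$ is algebraic. We construct a non-explicit differential equation of bounded degree modulo $p$, and we study its factors with a Fuchs relation modulo $p^2$. This yields a ``Shidlovskii's lemma'' modulo $p$ for orders of vanishing larger than $p$.
\end{abstract}

\maketitle

\section{Introduction}

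For $f\in\Q[[x]]$, let $\den_n(f)$ be the least common denominator of its coefficients of index at most $n$. The series $f$ is a \emph{$G$-function} if it satisfies a linear differential equation over $\Q(x)$, has a positive radius of convergence, and $\den_n(f)$ grows at most geometrically. A convergent series $f$ is \emph{globally bounded} if $Nf(Nx)\in\Z[[x]]$ for some integer $N\geq1$. Eisenstein showed that algebraic series are globally bounded.

Put $\theta=x\frac{d}{dx}$ and $\partial^{[n]}=\frac1{n!}\big(\frac d{dx}\big)^n$. For $L\in\Q(x)[\theta]$ of order $r$, let $G_n\in M_r(\Q(x))$ be the matrix such that $\partial^{[n]}Y=G_nY$ whenever $Y={}^t(y,\theta y,\dots,\theta^{r-1}y)$ and $Ly=0$. The \emph{generic radius} of $L$ at a prime $p$ is
\[
R_p=\min\Big(1,\ \liminf_{n\to+\infty}\|G_n\|_p^{-1/n}\Big),
\]
where $\|\cdot\|_p$ is the Gauss norm. The following theorem combines \cite{CC85}, \cite{Bom81}, \cite{And89} and \cite{Kat70}. It is proved in full in \cite[Chapters III, VII and VIII]{DGS94}.

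\begin{theorem}\label{thm:G}
(Chudnovsky--Chudnovsky, Bombieri, Andr\'e, Katz).
Let $L\in\Q(x)[\theta]$ be an operator of minimal order annihilating a non-zero $G$-function. Then $\sum_p\log(1/R_p)<+\infty$, and all the singularities of $L$ on $\mathbb P^1$ are regular with rational exponents.
\end{theorem}

The Bombieri--Dwork conjecture predicts that these operators come from geometry. This would give $R_p=1$, and a Frobenius structure, at all but finitely many primes. In 2017, Fischler and Rivoal \cite{FR17} used the estimates of Christol and Dwork \cite{CD91} to describe the shape of the denominators.

\begin{theorem}
(Fischler--Rivoal, 2017).
Assume that every $G$-operator has generic radius $1$ at all but finitely many places. Then for every $G$-function $f\in\Q[[x]]$, there are integers $b,C\geq1$ and $s\geq0$ such that $\den_n(f)$ divides $\operatorname{lcm}(1,\dots,bn)^sC^{n+1}$ for all $n$.
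\end{theorem}

In this paper we consider the converse problem: to prove that such denominators really occur. We do so at a point of maximal unipotent monodromy. Over any field $\K$, we call \emph{MUM} an operator
\begin{equation}\label{eq:L}
L=\theta^r+a_{r-1}\theta^{r-1}+\dots+a_0,\qquad a_i\in\K(x),\quad a_i(0)=0.
\end{equation}
Ap\'ery's operators are of this form, as are the operators of Calabi--Yau type \cite{AZ06}. In characteristic $0$, there is a unique series
\[
F(x,\alpha)=\sum_{n\geq0}A_n(\alpha)x^n=\sum_{k=0}^{r-1}f_k(x)\alpha^k,\qquad A_n\in\K[\alpha]/(\alpha^r),\quad A_0=1,
\]
such that $L(x^\alpha F)=0$. We call $f_0,\dots,f_{r-1}$ the \emph{Frobenius series} of $L$. The coefficients of $\alpha^k$ in $x^\alpha F$ form the basis of solutions
\[
y_0=f_0,\qquad y_1=f_0\log x+f_1,\qquad\dots,\qquad y_k=\sum_{i=0}^kf_{k-i}\frac{(\log x)^i}{i!},\qquad\dots
\]

For Legendre's operator, the coefficient of $x^n$ in $f_0$ is $\binom{2n}n^2$, and that in $f_1$ is $4\binom{2n}n^2\sum_{n<j\leq2n}1/j$. Thus every odd prime appears in the denominators of $f_1$. In general, one expects $p^k$ to appear in those of $f_k$. In the presence of a Frobenius structure, such questions belong to Dwork's theory \cite{Dwo73} (see also \cite{Var}). Without one, we know of no proof, even of the fact that $f_1$ is not globally bounded. Our main result confirms the expectation unconditionally.

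\begin{theorem}\label{thm:main}
Let $L\in\Q(x)[\theta]$ be an irreducible MUM operator of order $r\geq2$, and assume that $f_0$ is a $G$-function. There exist an integer $M\geq1$ and a set of primes $\cE$ with
\[
\sum_{p\in\cE}\frac{\log p}p<+\infty
\]
such that for every prime $p\notin\cE$, we have
\[
v_p\big(\den_n(f_k)\big)=k\qquad\text{for }0\leq k\leq r-1\text{ and }Mp\leq n<p^2 .
\]
In particular, $\liminf_{n\to+\infty}\frac1n\log\den_n(f_k)\geq k/M$.
\end{theorem}

We deduce this from a zero estimate modulo $p$ (Theorem \ref{thm:zero}). It implies the following converse to Eisenstein's theorem, in which $L$ need not be irreducible.

\begin{corollary}\label{cor:main}
Let $L\in\Q(x)[\theta]$ be a MUM operator of order $r\geq2$.
\begin{enumerate}
\item[$(i)$] If $f_0$ and $f_1$ are globally bounded, then $f_0$ is algebraic and $\theta f_0/f_0\in\Q(x)$.
\item[$(ii)$] If $f_0,\dots,f_{r-1}$ are globally bounded, then $L$ is a product of operators of order $1$, each of which has a non-zero algebraic solution.
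\end{enumerate}
\end{corollary}

\begin{remark}
B\'ezivin conjectured that an operator with a basis of globally bounded solutions at an ordinary point has only algebraic solutions (see \cite[\S5]{BCR24}). Corollary \ref{cor:main} is a counterpart of this statement at a MUM point. It does not imply B\'ezivin's conjecture.
\end{remark}

\begin{remark}
The example $L=\theta^r$ shows that irreducibility is needed in Theorem \ref{thm:main}. The substitutions $x\mapsto x^m$ show that $M$ must depend on $L$. Our proof gives no explicit value for $M$. It shows that $\cE$ can be taken finite when $R_p=1$ for almost all $p$, but we cannot prove that it is finite in general.
\end{remark}

\section{Structure of the proof}

The degree of a rational function is the maximum of the degrees of its numerator and denominator. A bar denotes reduction modulo $p$.

\begin{notation}\label{not}
Until Subsection \ref{ss:zero}, we fix $L$ as in Theorem \ref{thm:main}. It is the minimal operator of $f_0$, so Theorem \ref{thm:G} applies. Choose $T\in\Z[x]$ such that $T(0)\neq0$ and $Ta_i\in\Z[x]$ for all $i$. Let $d\geq1$ bound the degrees of $T$ and of the $Ta_i$. Let $S$ consist of $0$, $\infty$ and the roots of $T$.

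A prime $p$ is \emph{good} if $p>d+1$, $p\nmid T(0)$ and
\begin{equation}\label{eq:good}
R_p>p^{-\frac1{(r+1)p}}.
\end{equation}
By Theorem \ref{thm:G}, the sum of $(\log p)/p$ over the primes that are not good is finite.

Let $K$ be the maximal unramified extension of $\Q_p$, and let $\cO\subset K(x)$ be the ring of rational functions of Gauss norm at most $1$. It is a discrete valuation ring with uniformizer $p$ and residue field $\Fb(x)$, and it is stable under every $\partial^{[n]}$.

We put $\cN=\Q(x)[\theta]/\Q(x)[\theta]L$ and $\cN_K=K(x)\otimes_{\Q(x)}\cN$, and we write $\omega$ for the class of $1$. The \emph{standard basis} is $\omega,\theta\omega,\dots,\theta^{r-1}\omega$. Unless stated otherwise, implied constants depend only on $L$.
\end{notation}

The proof rests on the operator
\[
\Theta=\binom\theta p=x^p\partial^{[p]}.
\]
The operators $\binom\theta n=x^n\partial^{[n]}$ obey the Leibniz rule
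\begin{equation}\label{eq:leib}
\binom\theta n(cv)=\sum_{j=0}^n\bigg(\binom\theta jc\bigg)\bigg(\binom\theta{n-j}v\bigg),
\end{equation}
and so do their actions on exterior products. We shall use two elementary lemmas.

\begin{lemma}\label{lem:int}
Let $\mathcal I$ be the set of polynomials of $\Q_p[Z]$ of degree less than $p^2$ that map $\Z_p$ into $\Z_p$.
\begin{enumerate}
\item[$(i)$] The families $\big(\binom Zn\big)_{n<p^2}$ and $\big(Z^i\binom Zp^j\big)_{i,j<p}$ are $\Z_p$-bases of $\mathcal I$.
\item[$(ii)$] For $0\leq n_0<p$ and $n_1\in\Z_p$, we have $\binom{n_0+pn_1+p\beta}p\equiv n_1+\beta\pmod{p\Z_p[\beta]}$.
\item[$(iii)$] For $0\leq J<p$, we have $\binom Z{Jp}-\frac1{J!}\prod_{j<J}\big(\binom Zp-j\big)\in p\mathcal I$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first basis in $(i)$ is classical. The second family is triangular with respect to it, and the diagonal entries $(i+pj)!/p!^j$ are units. In $(ii)$, one factor of the numerator is $p(n_1+\beta)$, and the product of the others is congruent to $(p-1)!$. Assertion $(iii)$ follows from Lucas' congruence.
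\end{proof}

In particular, $\Theta x^n=\lfloor n/p\rfloor x^n$ in characteristic $p$. Let $X$ be a new variable and put $\vartheta=X\frac d{dX}$. For $U\in\Fb((x))$ and $g\in\Fb((X))$, we get
\begin{equation}\label{eq:twist}
\theta\big(U\,g(x^p)\big)=(\theta U)\,g(x^p),\qquad \Theta\big(U\,g(x^p)\big)=(\Theta U)\,g(x^p)+U\,(\vartheta g)(x^p).
\end{equation}

\begin{lemma}\label{lem:factor}
If a MUM operator is the product of two monic operators of $\K(x)[\theta]$, then both factors are MUM.
\end{lemma}

\begin{proof}
The least order at $0$ of the coefficients of an operator is additive under products, because $x^mP(\theta)\,x^nQ(\theta)=x^{m+n}P(\theta+n)Q(\theta)$ for $P,Q\in\K[\theta]$. It is at most $0$ for a monic operator, so it is $0$ for both factors. Their reductions modulo $x$ have product $\theta^r$, so they are powers of $\theta$.
\end{proof}

In Section \ref{sec:lattice}, we show that $\omega$ satisfies an equation of order $r$ in $\Theta$, with $p$-integral coefficients of degree $O(p)$.

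In Section \ref{sec:operator}, we deduce that the series $p^kf_k$ can be reduced modulo $(p,x^{p^2})$. Up to a common factor, their reductions are the Frobenius series of a MUM operator $P$ over $\F_p$ in the variable $X=x^p$. The degree of $P$ is bounded independently of $p$.

In Section \ref{sec:irred}, which is the main step, we prove that $P$ has no proper factor of bounded degree when $p$ is large.

In Section \ref{sec:concl}, we let $p$ tend to infinity and obtain an irreducible operator in characteristic $0$. A linear independence lemma then gives the results of the introduction.

The operator $P$ is a concrete form, modulo $p$, of the Frobenius antecedent of Christol and Dwork \cite{CD94}. Letting $\partial^{[p]}$ act as a derivation in $x^p$ is the principle of Berthelot's Frobenius descent \cite{Ber00}. The argument of Section \ref{sec:irred} adapts to congruences modulo $p^2$ the classical way of bounding the factors of an operator by exterior powers and Fuchs' relation. It is close in spirit to the degree arguments used for Higgs--de Rham flows \cite{LSZ19}. We use no result from these three papers.

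\section{A lattice stable under divided derivatives}\label{sec:lattice}

We fix a good prime $p$. The goal of this section is the following statement. We construct the relation in Subsection \ref{ss:rel}, and we prove that it is $p$-integral in Subsection \ref{ss:integ}.

\begin{proposition}\label{prop:lattice}
The elements $\omega,\Theta\omega,\dots,\Theta^{r-1}\omega$ form a basis of $\cN$. There are polynomials $B_0,\dots,B_r\in\Z_{(p)}[x]$ of degree $O(p)$ with the following properties.
\begin{enumerate}
\item[$(i)$] We have $\sum_{i=0}^rB_i\Theta^i\omega=0$. Moreover, $B_r(0)$ is a $p$-adic unit and $B_i(0)=0$ for $i<r$.
\item[$(ii)$] For $j<r$, the element $B_r\,\theta^j\omega$ is a combination of the $p^i\Theta^i\omega$, $i<r$, with coefficients in $\Z_{(p)}[x]$ of degree $O(p)$.
\item[$(iii)$] The lattice $\Lambda=\bigoplus_{i<r}\cO\,\Theta^i\omega$ is stable under $\partial^{[n]}$ for all $n<p^2$.
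\end{enumerate}
\end{proposition}

\subsection{Construction of the relation}\label{ss:rel}

An induction on $n$ shows that
\begin{equation}\label{eq:coord}
\text{the standard coordinates of $T^n\theta^n\omega$ lie in $\Z[x]$ and have degree at most $dn$.}
\end{equation}
These coordinates vanish at $0$ when $n\geq r$, because $a_i(0)=0$.

Put $\Psi=p\Theta$. This is a polynomial of degree $p$ in $\Z_{(p)}[\theta]$, whose term of lowest degree is $\theta$. For $i\leq r$, the standard coordinates of $T^{rp}\Psi^i\omega$ therefore lie in $\Z_{(p)}[x]$ and have degree at most $drp$. At $x=0$, those with $i<r$ form a triangular matrix with diagonal entries $T(0)^{rp}$, and those with $i=r$ vanish. Cramer's rule gives
\begin{equation}\label{eq:cramer}
B_r\Psi^r\omega+\sum_{i<r}\Gamma_i\Psi^i\omega=0,
\end{equation}
where $B_r,\Gamma_i\in\Z_{(p)}[x]$ have degree at most $dr^2p$, with $B_r(0)=T(0)^{r^2p}$ and $\Gamma_i(0)=0$. It also gives $(ii)$, and shows that the $\Theta^i\omega$, $i<r$, form a basis. Both $T$ and $B_r$ are units of $\cO$, so
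\begin{equation}\label{eq:L0}
\Lambda_0:=\bigoplus_{i<r}\cO\,\theta^i\omega=\bigoplus_{i<r}\cO\,\Psi^i\omega ,
\end{equation}
and this lattice is stable under $\theta$. We set $B_i=p^{i-r}\Gamma_i$ for $i<r$. To prove $(i)$, it remains to show that $\Theta^r\omega\in\Lambda$.

\subsection{Integrality}\label{ss:integ}

We adjoin a constant $\pi$ with $\pi^{r+1}=p$. The ring $\cO'=\cO[\pi]$ is a discrete valuation ring with uniformizer $\pi$. Put $\Xi=\pi\Theta$ and
\[
\Lambda'=\sum_{i,j\geq0}\cO'\,\Xi^j\theta^i\omega .
\]
Since $\binom Zp^j$ is an integer-valued polynomial, $\Theta^j$ is a $\Z$-linear combination of the $x^n\partial^{[n]}$ with $n\leq jp$. By \eqref{eq:good}, there is a constant $C_p$ such that $\|G_n\|_p\leq C_p\,p^{j/(r+1)}$ whenever $n\leq jp$. Together with \eqref{eq:leib}, this shows that the sets $\Xi^j\Lambda_0$ are uniformly bounded. Hence $\Lambda'$ is a free $\cO'$-module of rank $r$.

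The module $\Lambda'$ is stable under $\theta$, hence under $\binom\theta n$ for $n<p$. By \eqref{eq:leib}, we have
\[
\Xi(cv)\equiv c\,\Xi v\pmod{\pi\Lambda'}\qquad\text{for }c\in\cO',\ v\in\Lambda'.
\]
Thus $\Xi$ preserves $\Lambda'$, and it induces a \emph{linear} endomorphism of the $\Fb(x)$-vector space $\Lambda'/\pi\Lambda'$.

Since $\Psi=\pi^r\Xi$, equation \eqref{eq:L0} gives $\theta^i\omega\in\cO\omega+\pi\Lambda'$ for all $i$. Therefore $\omega$ is a cyclic vector for this endomorphism. By Nakayama's lemma, $\omega,\Xi\omega,\dots,\Xi^{r-1}\omega$ is a basis of $\Lambda'$.

An element $\sum_{j<r}c_j\Theta^j\omega$ with $c_j\in K(x)$ thus lies in $\pi^{-r}\Lambda'$ if and only if $v_p(c_j)\geq-\frac{r-j}{r+1}$ for all $j$. These Gauss valuations are integers, so
\[
\Lambda=\cN_K\cap\pi^{-r}\Lambda'.
\]
It follows that $\Lambda$ is stable under $\theta$ and contains $\Theta^r\omega=\pi^{-r}\Xi^r\omega$. This proves $(i)$. By \eqref{eq:leib}, $\Lambda$ is then stable under $\Theta$, and Lemma \ref{lem:int}$(i)$ gives $(iii)$. \qed

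\section{An operator of bounded degree modulo $p$}\label{sec:operator}

We keep a good prime $p$. In Subsection \ref{ss:upper}, we prove the upper bound of Theorem \ref{thm:main}. In Subsections \ref{ss:poly} and \ref{ss:P}, we construct the operator $P$.

\subsection{Upper bound on the denominators}\label{ss:upper}

\begin{lemma}\label{lem:upper}
For $n<p^2$, we have $A_n(p\beta)\in\Z_{(p)}[\beta]/(\beta^r)$. Equivalently, the coefficients of index less than $p^2$ of each $p^kf_k$ are $p$-integral.
\end{lemma}

\begin{proof}
We argue by induction on $n$, starting from $A_0=1$. Put $\alpha=p\beta$.

If $p\nmid n$, the equation $TL(x^\alpha F)=0$ expresses $T(0)(n+p\beta)^rA_n$ as a combination of the $A_m$, $m<n$, with coefficients in $\Z_{(p)}[\beta]$. The factor $T(0)(n+p\beta)^r$ is invertible modulo $\beta^r$.

If $n=jp$ with $0<j<p$, we use the operator $\sum B_i\Theta^i$ instead. It is a left multiple of $L$, so it annihilates $x^\alpha F$. This expresses $B_r(0)\binom{n+p\beta}p^rA_n$ as a combination of the same kind. By Lemma \ref{lem:int}$(ii)$, $\binom{n+p\beta}p\equiv j+\beta$ is invertible.
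\end{proof}

We can therefore define
\[
\Phi=\sum_{n<p^2}\overline{A_n(p\beta)}\,x^n=\sum_{k<r}\overline{p^kf_k}\;\beta^k\ \in\ \F_p[x,\beta]/(x^{p^2},\beta^r).
\]
Reducing the two equations used in the proof, we obtain
\begin{equation}\label{eq:two}
\overline{TL}\,\Phi=0,\qquad\sum_{i=0}^r\overline B_i\,(\Theta+\beta)^i\Phi=0.
\end{equation}

\subsection{A polynomial solution}\label{ss:poly}

Polynomial solutions of degree $O(p)$ are classical (see for instance \cite{Dwo90}). We give the short argument that we need.

\begin{lemma}\label{lem:u}
There exist $u\in\F_p[x]$ of degree $O(p)$ and $H=\sum_{k<r}H_k(X)\beta^k\in\F_p[X,\beta]/(X^p,\beta^r)$ such that $u(0)=1$, $H(0,\beta)=1$ and
\[
\Phi=u(x)\,H(x^p,\beta).
\]
\end{lemma}

\begin{proof}
For $1\leq j\leq d+1$, let $t_j$ be the truncation of $\overline{f_0}$ modulo $x^{jp}$. Then $\overline{TL}\,t_j=x^{jp}\rho_j$ for a polynomial $\rho_j$ of degree less than $d$. There is a non-trivial relation $\sum c_j\rho_j=0$ with $c_j\in\F_p$. Since $\overline{TL}$ commutes with multiplication by $x^p$, it annihilates $\sum c_jx^{(d+1-j)p}t_j$. The non-zero terms of this sum have distinct orders at $0$, all divisible by $p$. Dividing by a constant and by a power of $x^p$, we get a polynomial solution $u$ with $u(0)=1$.

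The order of a non-zero solution of $\overline{TL}$ modulo $x^{p^2}$ is a multiple of $p$. By subtracting successive multiples of the $x^{jp}u$, we see that every such solution is the product of $u$ by a polynomial in $x^p$. We apply this to the coefficients of $\Phi$ in $\beta$.
\end{proof}

\subsection{Definition of the operator}\label{ss:P}

For an operator $Q=\sum q_j(X)\vartheta^j$, we write $Q_\beta=\sum q_j(X)(\vartheta+\beta)^j$. The map $Q\mapsto Q_\beta$ respects products. By \eqref{eq:twist},
\begin{equation}\label{eq:expand}
(\Theta+\beta)^i\Phi=\sum_{j=0}^i\binom ij(\Theta^{i-j}u)\cdot\big((\vartheta+\beta)^jH\big)(x^p).
\end{equation}
Define $b_j\in\F_p[X]$ by letting $b_j(x^p)$ be the sum of the monomials of $\sum_{i\geq j}\binom ij\overline B_i\,\Theta^{i-j}u$ whose exponent is divisible by $p$. Then $\deg b_j=O(1)$. Moreover $b_r(0)\neq0$, and $b_j(0)=0$ for $j<r$. We insert \eqref{eq:expand} into the second equation of \eqref{eq:two}, and we keep the exponents divisible by $p$. This proves the following result.

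\begin{proposition}\label{prop:P}
The operator $P=b_r^{-1}\sum_{j=0}^rb_j\vartheta^j\in\F_p(X)[\vartheta]$ is MUM of order $r$, its coefficients have degree $O(1)$, and $P_\beta H\equiv0\pmod{X^p,\beta^r}$.
\end{proposition}

\section{Application of a Fuchs relation modulo $p^2$}\label{sec:irred}

\begin{proposition}\label{prop:irred}
Let $D\geq1$. For every sufficiently large good prime $p$, there is no factorization $P=P'Q$ into MUM operators of positive order over $\F_p(X)$ in which the coefficients of $Q$ have degree at most $D$.
\end{proposition}

We fix $D$ and an integer $q$ with $1\leq q\leq r-1$. In this section, implied constants depend only on $L$ and $D$.

In Subsection \ref{ss:w}, we choose a Wronskian $w$ whose logarithmic derivative is not rational. We then assume that $P$ has a factor $Q$ of order $q$ as in the statement. In Subsection \ref{ss:lambda}, we attach to $Q$ a linear form that is compatible with $\theta$ and $\Theta$. In Subsection \ref{ss:local}, we use it to constrain the local exponents of $\overline w$ modulo $p^2$. In Subsection \ref{ss:contra}, we add these exponents and reach a contradiction.

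\subsection{Choice of a Wronskian}\label{ss:w}

Let $\cM=\bigwedge^q\cN$, equipped with the standard basis induced by that of $\cN$. An element $v\in\cN$ is the class of an operator, so it can be applied to the solutions of $L$. We define a $\Q(x)$-linear map $\xi$ on $\cM$ by
\[
\xi(v_1\wedge\dots\wedge v_q)=\det\big(v_i(y_k)\big)_{1\leq i\leq q,\ 0\leq k<q}.
\]
It commutes with $\theta$. Unitriangular column operations give
\begin{equation}\label{eq:xi}
\xi(v_1\wedge\dots\wedge v_q)=\det\Big([\alpha^k]\;x^{-\alpha}v_i(x^\alpha F)\Big)\in\Q((x)),
\end{equation}
where $[\alpha^k]$ denotes the coefficient of $\alpha^k$.

\begin{lemma}\label{lem:eta}
There is an element $\eta\in\cM$, with standard coordinates in $\Z[x]$, such that $w=\xi(\eta)$ lies in $1+x\Q[[x]]$ and $\theta w/w\notin\Q(x)$.
\end{lemma}

\begin{proof}
For $0\leq j\leq q$, let $\eta_j$ be the exterior product of $\omega,\theta\omega,\dots,\theta^q\omega$ with $\theta^j\omega$ omitted. By \eqref{eq:xi}, $\xi(\eta_j)\in\Q[[x]]$ and $\xi(\eta_q)(0)=1$. The Wronskian of $y_0,\dots,y_{q-1},y_0$ vanishes, so
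\[
\sum_{j=0}^q(-1)^j\xi(\eta_j)\,\theta^jy_0=0.
\]
The minimal operator of $y_0$ has order $r>q$. Hence one of the quotients $\rho=\xi(\eta_j)/\xi(\eta_q)$ is not rational.

For $c\in\{-1,0,1\}$, put $w_c=\xi(\eta_q+cx\eta_j)=(1+cx\rho)w_0$. Suppose that the three functions $\varrho_c=\theta w_c/w_c$ are rational. Differentiating $w_1+w_{-1}=2w_0$ gives
\[
(\varrho_1-\varrho_0)w_1+(\varrho_{-1}-\varrho_0)w_{-1}=0.
\]
As $w_1/w_{-1}$ is not rational, we get $\varrho_1=\varrho_0$. Then $1+x\rho$ is constant, which is false. So one of the elements $\eta_q+cx\eta_j$ is suitable.
\end{proof}

The element $\eta$ and the series $w$ do not depend on $p$.

\subsection{Construction of a linear form}\label{ss:lambda}

Let $p$ be a large good prime, and assume that $P=P'Q$ as in Proposition \ref{prop:irred}, with $Q$ of order $q$. For $I=\{i_1<\dots<i_q\}\subset\{0,\dots,r-1\}$, put
\[
e_I=p^{q(q-1)/2}\,\Theta^{i_1}\omega\wedge\dots\wedge\Theta^{i_q}\omega,\qquad\Lambda^{(q)}=\bigoplus_I\cO e_I .
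\]
By Proposition \ref{prop:lattice}$(iii)$ and the Leibniz rule, $\Lambda^{(q)}$ is stable under $\partial^{[n]}$ for $n<p^2$. By Proposition \ref{prop:lattice}$(ii)$, it contains $\eta$, since $i_1+\dots+i_q\geq q(q-1)/2$. The same assertion shows that
\begin{equation}\label{eq:change}
\parbox{0.8\textwidth}{the coordinates of the standard basis of $\cM$ in the basis $(e_I)$ have the form $A/B_r^q$, with $A\in\Q[x]$ of degree $O(p)$.}
\end{equation}
By \eqref{eq:coord} and \eqref{eq:change}, the coordinates of $\eta$, $\theta e_I$ and $\Theta e_I$ in the basis $(e_I)$ have the form
\begin{equation}\label{eq:shape}
\frac A{T^{qrp}B_r^q},\qquad A\in\Z_{(p)}[x],\quad\deg A=O(p).
\end{equation}
Here $A$ is $p$-integral because these coordinates belong to $\cO$. In particular, their Taylor expansions at $0$ are $p$-integral.

We now compute $\xi(e_I)$ modulo $(p,x^{p^2})$. Modulo $(X^p,\beta^q)$, the series $Q_\beta H$ is annihilated by $P'_\beta$ and has constant term $0$. Since $(n+\beta)^{r-q}$ is invertible for $0<n<p$, we deduce
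\begin{equation}\label{eq:QH}
Q_\beta H\equiv0\pmod{X^p,\beta^q}.
\end{equation}
Let $-\sigma\in\F_p(X)$ be the coefficient of $\vartheta^{q-1}$ in $Q$, and put
\[
g=\det\Big([\beta^k](\vartheta+\beta)^jH\Big)_{0\leq j,k<q}\in\F_p[X]/(X^p).
\]
Then $g(0)=1$. Multiplication by $\beta$ has trace $0$, so \eqref{eq:QH} and Liouville's formula give $\vartheta g=\sigma g$.

By \eqref{eq:xi} with $\alpha=p\beta$, the series $\xi(e_I)$ is $p$-integral modulo $x^{p^2}$. Its reduction is $\det\big([\beta^k](\Theta+\beta)^i\Phi\big)_{i\in I,\,k<q}$. We expand each row by \eqref{eq:expand}, and we use \eqref{eq:QH} to eliminate the terms with $j\geq q$. This gives
\begin{equation}\label{eq:UI}
\overline{\xi(e_I)}\equiv U_I(x)\,g(x^p)\pmod{x^{p^2}},\qquad U_I=\frac{C_I(x)}{C(x^p)},
\end{equation}
for polynomials $C_I,C$ over $\F_p$ with $\deg C_I=O(p)$, $\deg C=O(1)$ and $C(0)\neq0$. Define
\[
\lambda:\Lambda^{(q)}\longrightarrow\Fb(x),\qquad\lambda\Big(\sum_Ic_Ie_I\Big)=\sum_I\overline{c_I}\,U_I .
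\]

\begin{lemma}\label{lem:lambda}
If $p$ is large enough, then for all $v\in\Lambda^{(q)}$ we have
\[
\lambda(\theta v)=\theta\lambda(v),\qquad\lambda(\Theta v)=\big(\Theta+\sigma(x^p)\big)\lambda(v).
\]
Moreover, $U=\lambda(\eta)$ has degree $O(p)$, satisfies $U(0)=1$, and $\overline w\equiv U(x)g(x^p)\pmod{x^{p^2}}$.
\end{lemma}

\begin{proof}
If $v$ is one of $\eta$, $\theta e_I$ and $\Theta e_I$, then \eqref{eq:shape} and \eqref{eq:UI} give $\overline{\xi(v)}\equiv\lambda(v)g(x^p)$ modulo $x^{p^2}$, and $\lambda(v)$ has degree $O(p)$. This proves the assertions about $U$.

The map $\xi$ commutes with $\theta$ and $\Theta$, and $g$ is invertible. By \eqref{eq:twist}, the two identities therefore hold modulo $x^{p^2}$ when $v=e_I$. Both sides are rational functions of degree $O(p)$; for $\Theta U_I$, this follows from \eqref{eq:twist} because the denominator of $U_I$ is a polynomial in $x^p$. So the identities hold exactly when $p$ is large.

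The first identity extends to $v=ce_I$, $c\in\cO$, by the usual Leibniz rule. Then $\lambda$ commutes with $\binom\theta n$ for $n<p$, and the second identity extends by \eqref{eq:leib}.
\end{proof}

\subsection{Local exponents modulo $p^2$}\label{ss:local}

Fix an embedding of $\overline\Q$ into $\overline\Q_p$. For large $p$, the points of $S$ lie in $\mathbb P^1(K)$ and have distinct reductions. For each point of $\mathbb P^1(\Fb)$, we choose one lift $b\in\mathbb P^1(K)$, taking it in $S$ whenever possible. From now on, $b$ ranges over these lifts. Put
\[
t=x-b,\quad\tau=\frac{x-b}x\quad\text{if }b\neq\infty,\qquad\qquad t=\frac1x,\quad\tau=-1\quad\text{if }b=\infty,
\]
and $\delta=t\frac d{dt}=\tau\theta$.

For $b\in S$, Theorem \ref{thm:G} provides a $\delta$-stable $\overline\Q[[t]]$-lattice $\cM_b$ in $\overline\Q((t))\otimes\cM$ that contains $\eta$, and such that the eigenvalues of $\delta$ on $\cM_b/t\cM_b$ are rational. Let $E_b$ be the list of these eigenvalues, with multiplicities. These data do not depend on $p$, and we assume that $p$ does not divide the common denominator $N$ of the eigenvalues.

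For $b\notin S$, let $\cM_b$ be the $K[[t]]$-span of the standard basis. Then $\delta\cM_b\subset t\cM_b$, and we put $E_b=\{0\}$.

In both cases, $\prod_{e\in E_b}(\delta-e-n)$ maps $t^n\cM_b$ into $t^{n+1}\cM_b$. Hence
\begin{equation}\label{eq:raise}
\prod_{e\in E_b}\binom{\delta-e}m\,\eta\in t^m\cM_b\qquad\text{for all }m\geq0.
\end{equation}

\begin{lemma}\label{lem:local}
There is an integer $J=O(1)$ such that the following holds for large $p$ and for every $b$. The function $\sigma_b=\overline\tau^{\,p}\sigma(x^p)$ is regular at $\overline b$, and its value $\gamma_b$ there lies in $\F_p$. If $n_b=\ord_{\overline b}U$, there exist $e_b\in E_b$ and an integer $m_b$ such that
\[
n_b+p\gamma_b\equiv e_b+m_b\pmod{p^2\Z_p},\qquad 0\leq m_b<Jp .
\]
\end{lemma}

\begin{proof}
Let $1\leq J<p$, and put $v=\prod_{e\in E_b}\binom{\delta-e}{Jp}\eta$. The operator $\binom\delta n$ equals $t^n\partial^{[n]}$ if $b$ is finite, and $\binom{-\theta}n$ otherwise. By Lemma \ref{lem:int}$(i)$, every polynomial of $\mathcal I$, evaluated at $\delta$, thus preserves $\Lambda^{(q)}$. In particular, $v=\sum c_Ie_I$ with $c_I\in\cO$. We estimate $\lambda(v)$ in two ways.

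\smallskip
\emph{A lower bound on its order.} The standard coordinates of $v$ have no pole outside $S$. By \eqref{eq:raise}, they have order at least $Jp-O(1)$ at $b$. By \eqref{eq:change}, there is therefore an integer $m\geq Jp-O(p)$ such that the element $t^{-m}B_r^qc_I$ of $\cO$ has no pole in the residue disc of $b$.

The reduction of such an element has no pole at $\overline b$. Indeed, write it as a quotient of coprime polynomials in $t$, with a primitive denominator. The numerator is then integral. The denominator has no zero in $|t|<1$, so its constant term is a unit.

Since $B_r$ and the $U_I$ have degree $O(p)$, we obtain
\[
\ord_{\overline b}\lambda(v)\geq Jp-O(p),
\]
where the implied constant depends neither on $J$ nor on $b$. As $|n_b|=O(p)$, we can fix $J=O(1)$ so that, for every $b$,
\begin{equation}\label{eq:bigger}
\ord_{\overline b}\lambda(v)>n_b.
\end{equation}

\smallskip
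\emph{Its leading term.} Put $\Theta_e=\binom{\delta-e}p$. The difference $\Theta_e-\tau^p\Theta$ is a polynomial in $\delta$ with coefficients in $\Z_p$, so it commutes with $\lambda$. Lemma \ref{lem:lambda} gives $\lambda\circ\Theta_e=(\Theta_e+\sigma_b)\circ\lambda$. By Lemma \ref{lem:int}$(iii)$, it follows that, up to a non-zero constant,
\begin{equation}\label{eq:prod}
\lambda(v)=\prod_{e\in E_b}\ \prod_{j=0}^{J-1}(\Theta_e+\sigma_b-j)\;U .
\end{equation}
On Laurent series at $\overline b$, the operator $\Theta_e$ multiplies $t^n$ by $\binom{n-e}p$. If $\sigma_b$ had a pole at $\overline b$, each factor of \eqref{eq:prod} would strictly lower the order, contrary to \eqref{eq:bigger}. So $\sigma_b$ is regular at $\overline b$.

The coefficient of $t^{n_b}$ in \eqref{eq:prod} vanishes by \eqref{eq:bigger}. Hence there are $e_b\in E_b$ and $0\leq j<J$ such that
\[
\binom{n_b-e_b}p+\gamma_b-j=0\qquad\text{in }\Fb .
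\]
Write $n_b-e_b=i+pi'$ with $0\leq i<p$ and $i'\in\Z_p$. By Lemma \ref{lem:int}$(ii)$, $\gamma_b$ is the class of $j-i'$. Therefore $n_b+p\gamma_b\equiv e_b+i+pj\pmod{p^2}$, and we take $m_b=i+pj$.
\end{proof}

\subsection{Summation of the exponents and contradiction}\label{ss:contra}

The number $\gamma_b$ is the residue of $\sigma(X)\,dX/X$ at $\overline b^{\,p}$. Hence $\sum_b\gamma_b=0$ in $\F_p$. We also have $\sum_bn_b=0$ in $\Z$.

Suppose that $b\notin S$ and that $\overline b^{\,p}$ is not a pole of $\sigma$. Then $\gamma_b=0$ and $e_b=0$, so $m_b\equiv n_b\pmod{p^2}$. Both integers are $O(p)$, so $m_b=n_b$ for large $p$. The sum of these $m_b$ is at most $\deg U=O(p)$. There are at most $\#S+D$ other points $b$. Consequently, the integer
\[
N\sum_b(e_b+m_b)
\]
is $O(p)$. By Lemma \ref{lem:local}, it is divisible by $p^2$. For large $p$, it is therefore zero, and
\[
\sum_bm_b=-\sum_{b\in S}e_b=O(1).
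\]

The $m_b$ are non-negative, and $n_b\equiv m_b\pmod p$ for $b\notin S$. So only $O(1)$ of the $n_b$ are non-zero modulo $p$. Thus the rational function
\[
\frac{\theta U}U=\sum_{b\neq\infty}n_b\,\frac x{x-\overline b}
\]
has degree at most some integer $\kappa$ that does not depend on $p$.

Write $\theta w/w=\sum_{n\geq0}z_nx^n$. This series is not rational. By Kronecker's criterion, there is an integer $n>\kappa$ such that $\det(z_{i+j})_{0\leq i,j\leq n}\neq0$. This determinant does not depend on $p$, so it is a $p$-adic unit for large $p$.

On the other hand, Lemma \ref{lem:lambda} and \eqref{eq:twist} give $\theta\overline w/\overline w\equiv\theta U/U\pmod{x^{p^2}}$. For $p^2>2n$, the determinant thus reduces to a Hankel determinant of size at least $\kappa+2$ of a rational function of degree at most $\kappa$. It vanishes modulo $p$. This contradiction proves Proposition \ref{prop:irred}. \qed

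\section{Conclusion}\label{sec:concl}

In Subsection \ref{ss:char0}, we prove a linear independence lemma in characteristic $0$. In Subsection \ref{ss:zero}, we combine it with Proposition \ref{prop:irred} to obtain the zero estimate. In Subsections \ref{ss:main} and \ref{ss:cor}, we deduce Theorem \ref{thm:main} and Corollary \ref{cor:main}.

\subsection{A linear independence lemma}\label{ss:char0}

\begin{lemma}\label{lem:indep}
Let $\K$ be a field of characteristic $0$, and let $P\in\K(X)[\vartheta]$ be an irreducible MUM operator of order $r$. Then its Frobenius series $H_0,\dots,H_{r-1}$ are linearly independent over $\K(X)$.
\end{lemma}

\begin{proof}
We work in $\K((X))[\ell]$, with $\vartheta\ell=1$. The elements $s_k=\sum_iH_{k-i}\ell^i/i!$ are solutions of $P$, and
\begin{equation}\label{eq:Hs}
H_k=\sum_{i=0}^k\frac{(-\ell)^i}{i!}\,s_{k-i}.
\end{equation}
Let $\cV$ be the $\K(X)$-span of all the $\vartheta^js_k$. As $P$ is irreducible, $\cV$ is a finite sum of simple differential modules, so it is semisimple.

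We claim that the sum $\sum_{i\geq0}\ell^i\cV$ is direct. If not, let $m\geq1$ be minimal such that there is a relation
\[
\ell^mv_m+\ell^{m-1}v_{m-1}+\dots+v_0=0,\qquad v_i\in\cV,
\]
with $v_m\neq0$. Let $\cV_0\neq0$ be the vector space of the coefficients $v_m$ of all relations of degree at most $m$. By minimality, $v_{m-1}=\phi(v_m)$ for a linear map $\phi:\cV_0\to\cV$. Applying $\vartheta$ to the relations, we find that $\cV_0$ is stable under $\vartheta$ and that $\phi(\vartheta v)=\vartheta\phi(v)+mv$.

Compose $\phi$ with a projection onto $\cV_0$ that commutes with $\vartheta$. We get an endomorphism $\psi$ of $\cV_0$ with $\psi\vartheta-\vartheta\psi=m$. Taking traces gives $\vartheta(\operatorname{tr}\psi)=-m\dim\cV_0$. This is impossible, because the image of a Laurent series under $\vartheta$ has no constant term. The claim is proved.

Suppose now that $\sum_{j\leq k}c_jH_j=0$, with $c_j\in\K(X)$ and $c_k\neq0$. By \eqref{eq:Hs}, the component of this sum in $\ell^k\cV$ is $c_ks_0(-\ell)^k/k!$, which is not zero. This is a contradiction.
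\end{proof}

\subsection{A more general theorem}\label{ss:zero}

Shidlovskii's lemma \cite[Chapter 3]{Shi89} bounds the order of vanishing of a combination, with polynomial coefficients, of the components of a solution of a differential system in characteristic $0$. The following analogue holds modulo $p$, for degrees and orders that exceed $p$.

\begin{theorem}\label{thm:zero}
Let $L$ be as in Theorem \ref{thm:main}, and let $D\geq1$ be an integer. There is an integer $M\geq1$ with the following property. For every good prime $p>M$, and for all polynomials $V_0,\dots,V_{r-1}\in\F_p[x]$ of degree less than $Dp$ and not all zero, we have
\[
\sum_{k=0}^{r-1}V_k\;\overline{p^kf_k}\ \not\equiv\ 0\pmod{x^{Mp}}.
\]
\end{theorem}

\begin{proof}
Suppose that no $M$ is suitable. For every $i\geq1$, there are then a good prime $p=p_i>i$ and polynomials $V_k$ such that the sum vanishes modulo $x^{ip}$. By Lemma \ref{lem:u},
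\[
\sum_kV_k(x)H_k(x^p)\equiv0\pmod{x^{ip}}.
\]
We select a residue class modulo $p$ that contains an exponent occurring in one of the $V_k$, and we keep only the monomials in this class. This gives polynomials $c_k\in\F_p[X]$, of degree less than $D$ and not all zero, such that
\[
\sum_kc_kH_k\equiv0\pmod{X^i}.
\]

Let $\K$ be the ultraproduct of the fields $\F_{p_i}$ with respect to a non-principal ultrafilter. It has characteristic $0$. The polynomials $c_k$ and the operators $P$ have bounded degree. Their coefficients therefore define polynomials $c_k^\infty\in\K[X]$, not all zero, and a MUM operator $P^\infty\in\K(X)[\vartheta]$ of order $r$. In the same way, the coefficients of the $H_k$ define series $H_k^\infty\in\K[[X]]$.

By Proposition \ref{prop:P}, the $H_k^\infty$ are the Frobenius series of $P^\infty$. They satisfy $\sum c_k^\infty H_k^\infty=0$. By Lemma \ref{lem:indep}, $P^\infty$ is reducible. By Lemma \ref{lem:factor}, it is the product of two MUM operators of positive order.

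This factorization is expressed by finitely many polynomial equations and inequations between finitely many elements of $\K$. It therefore descends to $\F_{p_i}$ for infinitely many $i$, with factors whose coefficients have degree bounded independently of $i$. This contradicts Proposition \ref{prop:irred}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{ss:main}

Let $M$ be given by Theorem \ref{thm:zero} with $D=1$. Let $\cE$ consist of the primes that are not good and of the primes $p\leq M$. We saw in Notation \ref{not} that $\sum_{p\in\cE}(\log p)/p$ is finite.

Let $p\notin\cE$. Lemma \ref{lem:upper} gives $v_p(\den_n(f_k))\leq k$ for $n<p^2$. Theorem \ref{thm:zero}, with $V_k=1$ and the other polynomials equal to $0$, gives a coefficient of $f_k$ of index less than $Mp$ and of valuation $-k$. Hence $p^k$ divides $\den_n(f_k)$ for all $n\geq Mp$. This proves the first assertion.

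Finally, partial summation gives $\sum_{p\in\cE,\,p\leq y}\log p=o(y)$. By the prime number theorem,
\[
\log\den_n(f_k)\geq k\sum_{\substack{p\leq n/M\\p\notin\cE}}\log p=\big(1+o(1)\big)\frac{kn}M .
\]
This completes the proof. \qed

\subsection{Proof of Corollary \ref{cor:main}}\label{ss:cor}

Assume that $f_0$ is globally bounded. It is then a $G$-function. Its monic minimal operator $L_0$ is a right factor of $L$, so it is MUM by Lemma \ref{lem:factor}. Any monic right factor of $L_0$ of positive order is MUM as well. It has a power series solution with constant term $1$, which must be $f_0$. By minimality, $L_0$ is irreducible.

If $L_0$ had order at least $2$, then by uniqueness its first two Frobenius series would be $f_0$ and $f_1$. By Theorem \ref{thm:main}, infinitely many primes would divide the denominators of $f_1$. Under the assumption of $(i)$, we thus have $L_0=\theta-\rho$ with $\rho\in\Q(x)$. By Theorem \ref{thm:G}, the form $\rho\,dx/x$ has simple poles and rational residues, so $f_0$ is algebraic. This proves $(i)$.

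For $(ii)$, write $L=L'(\theta-\rho)$. The operator $L'$ is MUM of order $r-1$. Since $(\theta-\rho)f_0=0$, its Frobenius series are
\[
f_k+(\theta-\rho)f_{k+1},\qquad0\leq k\leq r-2.
\]
They are globally bounded. We conclude by induction on the order, the case of order $1$ being given by Theorem \ref{thm:G}. \qed

\begin{thebibliography}{DGS94}

\bibitem[AZ06]{AZ06} G. Almkvist and W. Zudilin, \emph{Differential equations, mirror maps and zeta values}, in: Mirror Symmetry V, AMS/IP Stud. Adv. Math. 38, 2006, 481--515.

\bibitem[And89]{And89} Y. Andr\'e, \emph{$G$-functions and geometry}, Aspects of Mathematics E13, Vieweg, 1989.

\bibitem[Ber00]{Ber00} P. Berthelot, \emph{$\mathcal D$-modules arithm\'etiques II. Descente par Frobenius}, M\'em. Soc. Math. Fr. 81, 2000.

\bibitem[Bom81]{Bom81} E. Bombieri, \emph{On $G$-functions}, in: Recent progress in analytic number theory, Vol. 2, Academic Press, 1981, 1--67.

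\bibitem[BCR24]{BCR24} A. Bostan, X. Caruso and J. Roques, \emph{Algebraic solutions of linear differential equations: an arithmetic approach}, Bull. Amer. Math. Soc. 61 (2024); arXiv:2304.05061.

\bibitem[CD91]{CD91} G. Christol and B. Dwork, \emph{Effective $p$-adic bounds at regular singular points}, Duke Math. J. 62 (1991), 689--720.

\bibitem[CD94]{CD94} G. Christol and B. Dwork, \emph{Modules diff\'erentiels sur des couronnes}, Ann. Inst. Fourier 44 (1994), 663--701.

\bibitem[CC85]{CC85} D. V. Chudnovsky and G. V. Chudnovsky, \emph{Applications of Pad\'e approximations to Diophantine inequalities in values of $G$-functions}, in: Lecture Notes in Math. 1135, Springer, 1985, 9--51.

\bibitem[Dwo73]{Dwo73} B. Dwork, \emph{On $p$-adic differential equations II}, Ann. of Math. 98 (1973), 366--376.

\bibitem[Dwo90]{Dwo90} B. Dwork, \emph{Differential operators with nilpotent $p$-curvature}, Amer. J. Math. 112 (1990), 749--786.

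\bibitem[DGS94]{DGS94} B. Dwork, G. Gerotto and F. J. Sullivan, \emph{An introduction to $G$-functions}, Ann. of Math. Stud. 133, Princeton University Press, 1994.

\bibitem[FR17]{FR17} S. Fischler and T. Rivoal, \emph{On the denominators of the Taylor coefficients of $G$-functions}, Kyushu J. Math. 71 (2017), 287--298.

\bibitem[Kat70]{Kat70} N. M. Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES 39 (1970), 175--232.

\bibitem[LSZ19]{LSZ19} G. Lan, M. Sheng and K. Zuo, \emph{Semistable Higgs bundles, periodic Higgs bundles and representations of algebraic fundamental groups}, J. Eur. Math. Soc. 21 (2019), 3053--3112.

\bibitem[Shi89]{Shi89} A. B. Shidlovskii, \emph{Transcendental numbers}, de Gruyter Stud. Math. 12, 1989.

\bibitem[Var24]{Var} D. Vargas-Montoya, \emph{Monodromie unipotente maximale, congruences ``\`a la Lucas'' et ind\'ependance alg\'ebrique}, Trans. Amer. Math. Soc. 377 (2024).

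\end{thebibliography}

\end{document}
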